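\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}_{N,n}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}

\title[Stability of marked linear maps via filtrations]
{GIT stability of marked linear maps via filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weinreich's criterion for GIT stability of a linear
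self-map $T$ of $\PP^N$ with marked points, for every ample sheaf and in every
characteristic. The criterion tests the marked points against three types of
flags. The original proof finds the vertices and facets of a family of convex
polyhedra. Ours uses only the Hilbert--Mumford criterion and linear algebra: a
filtration that $T$ shifts by $d \neq 0$ steps splits, by residue classes modulo
$d$, into filtrations that $T$ shifts by one step, and each of these consists of
invariant subspaces together with at most one of the test flags.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof of the main theorem of \cite{Wei},
which determines the stable and semistable linear maps with marked points in the
sense of geometric invariant theory (GIT).

Throughout, $k$ is an algebraically closed field of any characteristic, $N$ and
$n$ are positive integers, and $V = k^{N+1}$.

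\begin{defn}
A \emph{marked linear map} is a point $(T, v) = (T, v_1, \ldots, v_n)$ of
\[
\X = \PP(\End V) \times (\PP^N)^n.
\]
The group $\SL_{N+1}$ acts on $\X$ by
$A \cdot (T, v) = (ATA^{-1}, Av_1, \ldots, Av_n)$.
\end{defn}

We use the same letters $T$ and $v_i$ for nonzero lifts to $\End V$ and $V$. A
subspace $H \subseteq V$ is \emph{nontrivial} if $H \neq 0, V$, and
\emph{invariant} if $TH \subseteq H$.

Without the map $T$, the answer is Mumford's \cite[Chapter 3]{MFK}: a
configuration of $n$ equally weighted points is semistable exactly when no
nontrivial subspace $H$ contains more than $n \dim H/(N+1)$ of them. With $T$
present, subspaces must be replaced by flags. The relevant ones were identified
in \cite[Definition 1.2]{Wei}.

\begin{defn}\label{def_types}
A \emph{flag} $\cH = (H_1, \ldots, H_\gamma)$ is a chain of subspaces
\[
0 = H_0 \subsetneq H_1 \subsetneq \cdots \subsetneq H_\gamma
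\subsetneq H_{\gamma+1} = V, \qquad \gamma \geq 1.
\]
Its \emph{Hessenberg function} is $h(t) = \min\{j : TH_t \subseteq H_j\}$.
Relative to $T$, the flag has
\begin{itemize}
\item \emph{Type I} if $\gamma = 1$, the space $H_1$ is invariant, and
$TH_1 \neq 0$ or $TV \not\subseteq H_1$;
\item \emph{Type II} if $h(t) = t+1$ for $1 \leq t \leq \gamma$;
\item \emph{Type III} if $h(t) = t-1$ for $1 \leq t \leq \gamma+1$.
\end{itemize}
We call these \emph{test flags}, and we put $c(\cH) = 0, 1, -1$ in the three
cases, respectively.
\end{defn}

\begin{thm}[Weinreich {\cite[Theorem 1.3]{Wei}}]\label{thm_main}
Let $q \geq 1$, and equip $\X$ with the sheaf $\shO(q, 1, \ldots, 1)$ and its
unique $\SL_{N+1}$-linearization. Let $(T,v) \in \X$.
\begin{itemize}
\item[\textup{(a)}] No flag has more than one type relative to $T$.
\item[\textup{(b)}] The point $(T,v)$ is semistable if and only if every test
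flag $\cH$ satisfies
\begin{equation}\label{eq_main}
\sum_{t=1}^{\gamma} \#\{i : v_i \in H_t\}
\leq \frac{n}{N+1} \sum_{t=1}^{\gamma} \dim H_t + q\, c(\cH).
\end{equation}
\item[\textup{(c)}] The point $(T,v)$ is stable if and only if every test flag
satisfies \eqref{eq_main} strictly.
\end{itemize}
\end{thm}

We prove the more general form \cite[Theorem 4.4]{Wei}, in which the sheaf is
any $\shO(q, m_1, \ldots, m_n)$ with positive entries; see Theorem
\ref{thm_any_sheaf}. The Hilbert--Mumford criterion is the only result that we
quote in the proof.

\begin{example}
Let $N = 2$ and let $T$ be invertible. Semistability allows $n/3$ marked points
at a fixed point and $2n/3$ on an invariant line (Type I). At any other point or
line, it allows $q$ more (Type II, $\gamma = 1$). Finally, if $p$ is not fixed
and the line $L$ through $p$ and $Tp$ is not invariant, then the counts at $p$
and on $L$ may add up to at most $n + q$ (Type II, $\gamma = 2$).
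\end{example}

\subsection{Sketch of the proof of Theorem \ref{thm_main}}

A 1-parameter subgroup determines a filtration $(F_a)_{a \in \Z}$ of $V$, in
which subspaces may repeat. If $TF_a \subseteq F_{a+d}$ for all $a$, then the
Hilbert--Mumford criterion bounds the total excess of marked points on the $F_a$
by $qd$. The test flags are instances of this with $d = 0, 1, -1$.

For the converse, the case $d = 0$ involves only invariant subspaces. If
$d \neq 0$, we sort the $F_a$ by the class of $a$ modulo $d$. This produces $|d|$
filtrations, each shifted by $T$ by a single step. After discarding some
invariant subspaces, each of them becomes a flag of Type II or III, or becomes
empty. Adding the $|d|$ resulting inequalities gives the bound $qd$.

\subsection{Earlier work on dynamical moduli spaces}

Doyle--Silverman \cite{DS} constructed moduli spaces of self-maps of $\PP^N$ of
degree at least 2 with marked points. Weinreich \cite{Wei} settled the linear
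case, and both the criterion and the three types of flags are due to him. His
proof, the only earlier one that we know, attaches a \emph{corner polyhedron} to
each matrix of $T$. It finds the vertices of these polyhedra from Dyck paths,
sorts their facets into four families, and matches the facets with pairs
consisting of a flag and a completion. Lemmas \ref{lem_split} and
\ref{lem_prune} below replace all of these steps. We do not recover his
description of the polyhedra, which has its own combinatorial interest.

\subsection{Earlier work on filtrations}

The translation of 1-parameter subgroups into filtrations is standard
\cite{MFK, King, Sch}, and Proposition \ref{prop_filtration} is a routine
instance of it. The strategy of breaking a weighted filtration into simpler ones
is also known, from the theory of decorated vector bundles. Schmitt \cite{Sch}
uses it to simplify semistability conditions, and his discussion of Hitchin
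pairs \cite[Section 3.6]{Sch} involves analogues of Type I and Type III flags.
Lo Giudice--Pustetto \cite{LP} give an explicit splitting algorithm for quadric
bundles.

In terms of weights, the splitting that we use is the familiar rounding of a
solution to a system of difference inequalities, by means of Hermite's identity
$w = \sum_{\rho=0}^{\delta-1} \lceil (w-\rho)/\delta \rceil$. It has a polyhedral
counterpart: the facets of a root polytope that miss the origin come from integer
labelings that rise by at most one along each edge of a digraph \cite{Set, KT}.
Our contribution is the observation that this splitting, followed by Lemma
\ref{lem_prune}, leads directly to Weinreich's flags.

\subsection{Outline}

Section \ref{sec_prelim} recalls the numerical criterion and writes it in terms
of filtrations. Section \ref{sec_filtrations} contains the two lemmas, and
Section \ref{sec_proof} deduces the theorem from them. Section \ref{sec_one},
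which is not needed for the proof, works out the case $n = 1$.

\section{Preliminaries}\label{sec_prelim}

To handle both notions at once, we write ``(semi)stable'' and use the symbol
$\preceq$, to be read as $\leq$ for semistability and as $<$ for stability.
Stable points are required to have finite stabilizer.

Let $W$ be a finite-dimensional representation of $\SL_{N+1}$. For
$x \in \PP(W)$ and a 1-parameter subgroup $\ell$, let $\mu(x, \ell)$ be the
smallest weight of $\ell$ in which a lift of $x$ has a nonzero component.

\begin{thm}[Hilbert--Mumford; {\cite[Theorem 2.1]{MFK}, \cite[Theorem 9.1]{Dol}}]
\label{thm_hm}
A point $x$ of a closed $\SL_{N+1}$-invariant subvariety of $\PP(W)$ is
(semi)stable relative to $\shO(1)$ if and only if $\mu(x, \ell) \preceq 0$ for
every nontrivial 1-parameter subgroup $\ell$.
\end{thm}

Fix positive integers $q, m_1, \ldots, m_n$ and a point $(T,v) \in \X$. The sheaf
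$\shL = \shO(q, m_1, \ldots, m_n)$ is the pullback of $\shO(1)$ under the
equivariant embedding
$(T,v) \mapsto T^{\otimes q} \otimes v_1^{\otimes m_1} \otimes \cdots \otimes
v_n^{\otimes m_n}$. Smallest weights add under tensor products, so
\begin{equation}\label{eq_additive}
\mu((T,v), \ell) = q\, \mu(T, \ell) + \sum_{i=1}^n m_i\, \mu(v_i, \ell).
\end{equation}

Write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. The
\emph{excess} of a subspace $H \subseteq V$ is
\[
\omega(H) = \sum_{i=1}^n m_i \left( [v_i \in H] - \frac{\dim H}{N+1} \right).
\]
Note that $\omega(0) = \omega(V) = 0$. For a flag, put
$\Omega(\cH) = \sum_{t=1}^\gamma \omega(H_t)$.

\begin{defn}
A \emph{filtration} is a sequence $F = (F_a)_{a \in \Z}$ of subspaces, called its
\emph{terms}, with $F_a \subseteq F_{a+1}$ for all $a$, with $F_a = 0$ for
$a \ll 0$, and with $F_a = V$ for $a \gg 0$. It is \emph{nontrivial} if some term
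is nontrivial. For $d \in \Z$, it is a \emph{$d$-filtration} if
$TF_a \subseteq F_{a+d}$ for all $a$. We put
$\Omega(F) = \sum_{a \in \Z} \omega(F_a)$, which is a finite sum.
\end{defn}

\begin{prop}\label{prop_filtration}
The point $(T,v)$ is (semi)stable relative to $\shL$ if and only if
$\Omega(F) \preceq qd$ for every $d \in \Z$ and every nontrivial $d$-filtration
$F$.
\end{prop}

\begin{proof}
Given a basis $e_1, \ldots, e_{N+1}$ of $V$ and integers $w_1, \ldots, w_{N+1}$,
not all equal, define
\[
F_a = \Span\{e_j : w_j \leq a\}, \qquad
\ell(\tau) e_j = \tau^{r_j} e_j, \quad \text{where }
r_j = \sum_{s=1}^{N+1} (w_s - w_j).
\]
Every nontrivial filtration arises in this way. So does the $(N+1)$-st power of
every nontrivial 1-parameter subgroup of $\SL_{N+1}$: take the $w_j$ to be the
negatives of its weights. Passing to this power does not change the sign of
$\mu$.

Let $(T_{sj})$ be the matrix of $T$, and let
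$d_0 = \max\{w_s - w_j : T_{sj} \neq 0\}$. Then $F$ is a $d$-filtration exactly
when $d \geq d_0$. The $(s,j)$ entry has weight $r_s - r_j = -(N+1)(w_s - w_j)$,
so
\[
\mu(T, \ell) = -(N+1)\, d_0.
\]
Next, let $b$ be the least integer with $v_i \in F_b$, that is, the largest $w_j$
for which the $j$-th coordinate of $v_i$ is nonzero. Then
\[
\mu(v_i, \ell) = \sum_s (w_s - b)
= \sum_s \sum_{a \in \Z} \bigl( [b \leq a] - [w_s \leq a] \bigr)
= \sum_{a \in \Z} \bigl( (N+1)[v_i \in F_a] - \dim F_a \bigr).
\]
By \eqref{eq_additive}, we get
$\mu((T,v), \ell) = (N+1)\bigl(\Omega(F) - q d_0\bigr)$. Since $q > 0$, the
proposition follows from Theorem \ref{thm_hm}.
\end{proof}

\section{Filtrations and flags}\label{sec_filtrations}

Our first lemma reduces any nonzero shift $d$ to a shift of $\pm 1$.

\begin{lemma}[Splitting]\label{lem_split}
Let $F$ be a $d$-filtration, where $d = \varepsilon \delta$ with
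$\varepsilon = \pm 1$ and $\delta \geq 1$. Then there are
$\varepsilon$-filtrations $F^0, \ldots, F^{\delta-1}$ such that
$\Omega(F) = \Omega(F^0) + \cdots + \Omega(F^{\delta-1})$.
\end{lemma}

\begin{proof}
Put $F^\rho_a = F_{\rho + \delta a}$ for $0 \leq \rho < \delta$. Then
$TF^\rho_a \subseteq F_{\rho + \delta a + d} = F^\rho_{a + \varepsilon}$, and each
integer has the form $\rho + \delta a$ exactly once.
\end{proof}

Our second lemma extracts a test flag from each piece.

\begin{lemma}[Pruning]\label{lem_prune}
Let $F$ be an $\varepsilon$-filtration, where $\varepsilon = \pm 1$. By deleting
invariant terms from the sequence $F$, one can obtain
\begin{enumerate}
\item a flag of Type II or the empty sequence, if $\varepsilon = 1$;
\item a flag of Type III, if $\varepsilon = -1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Delete all the invariant terms, which include those equal to $0$ or $V$.
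Suppose that some terms remain. Call them $H_1 \subseteq \cdots \subseteq
H_\gamma$, and put $H_{\gamma+1} = V$. If $H_t$ is the term with index $a$, then
$TH_t \subseteq F_{a+1} \subseteq H_{t+1}$, while $TH_t \not\subseteq H_t$. Hence
$H_t \neq H_{t+1}$ and $h(t) = t+1$.

(2) Every term is invariant, so we may keep whichever terms we like. Put
$H_0 = 0$. As long as $H_t \neq V$, let $H_{t+1}$ be the largest subspace
occurring in $F$ that $T$ maps into $H_t$. We have $H_{t+1} \supsetneq H_t$,
because if $a$ is the last index with $F_a = H_t$, then $TF_{a+1} \subseteq H_t$.
So the process ends at some $H_{\gamma+1} = V$, and $\gamma \geq 1$ since
$T \neq 0$. By construction $h(1) = 0$. For $1 \leq t \leq \gamma$, the maximality
of $H_t$ gives $TH_{t+1} \not\subseteq H_{t-1}$, so $h(t+1) = t$.
\end{proof}

\section{Linear maps with marked points}\label{sec_proof}

\begin{thm}[Weinreich {\cite[Theorem 4.4]{Wei}}]\label{thm_any_sheaf}
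No flag has more than one type relative to $T$. The point $(T,v) \in \X$ is
(semi)stable relative to $\shL = \shO(q, m_1, \ldots, m_n)$ if and only if
\begin{equation}\label{eq_test}
\Omega(\cH) \preceq q\, c(\cH) \quad \text{for every test flag } \cH.
\end{equation}
\end{thm}

\begin{proof}
The space $H_1$ is invariant in Types I and III, but not in Type II. A flag $(K)$
consisting of one invariant subspace has Type III if $TK = 0$ and
$TV \subseteq K$, and Type I otherwise, but never both. This proves the first
claim.

Extend a test flag $\cH$ by $H_a = 0$ for $a \leq 0$ and $H_a = V$ for
$a > \gamma$. The result is a nontrivial $c(\cH)$-filtration, so (semi)stability
implies \eqref{eq_test} by Proposition \ref{prop_filtration}.

Conversely, assume \eqref{eq_test}. As we just saw, a nontrivial invariant
subspace forms a flag of Type I or III. Since $q > 0$, it follows that
\begin{equation}\label{eq_invariant}
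\omega(K) \preceq 0 \quad \text{for every nontrivial invariant subspace } K.
\end{equation}
Let $F$ be a nontrivial $d$-filtration. By Proposition \ref{prop_filtration}, it
suffices to show that $\Omega(F) \preceq qd$.

If $d = 0$, then all the terms are invariant and at least one is nontrivial, so
$\Omega(F) \preceq 0$ by \eqref{eq_invariant}.

If $d \neq 0$, split $F$ into $\varepsilon$-filtrations
$F^0, \ldots, F^{\delta-1}$ by Lemma \ref{lem_split}, and apply Lemma
\ref{lem_prune} to each $F^\rho$. By \eqref{eq_invariant}, deleting invariant
terms cannot decrease $\Omega$. Thus either
$\Omega(F^\rho) \leq \Omega(\cH) \preceq q\varepsilon$ for a test flag $\cH$ with
$c(\cH) = \varepsilon$, or else $\varepsilon = 1$ and
$\Omega(F^\rho) \leq 0 < q$. In both cases $\Omega(F^\rho) \preceq q\varepsilon$.
Summing over $\rho$ gives $\Omega(F) \preceq q \varepsilon \delta = qd$.
\end{proof}

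\begin{proof}[Proof of Theorem \ref{thm_main}]
When all the $m_i$ equal $1$, the inequality $\Omega(\cH) \leq q\,c(\cH)$ is a
rearrangement of \eqref{eq_main}.
\end{proof}

\section{Application: one marked point}\label{sec_one}

All three types of flags already play a role when $n = 1$. Recall that $v$ is
\emph{cyclic} for $T$ if $v, Tv, \ldots, T^N v$ is a basis of $V$.

\begin{prop}\label{prop_one}
Let $n = 1$ and $\shL = \shO(q, m)$.
\begin{enumerate}
\item The pair $(T,v)$ is stable if and only if $v$ is cyclic, $T$ is not
nilpotent, and $2q > mN$.
\item It is semistable but not stable if and only if $v$ is cyclic and $2q = mN$.
\end{enumerate}
\end{prop}

\begin{proof}
A nontrivial subspace has positive excess if it contains $v$, and negative excess
otherwise. If $v$ is not cyclic, then its iterates span a nontrivial invariant
subspace of positive excess, so $(T,v)$ is not semistable, by
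\eqref{eq_invariant}. Suppose that $v$ is cyclic. Then no nontrivial invariant
subspace contains $v$, so the Type I inequalities hold strictly.

Every flag has $\Omega(\cH) \leq m \sum_{t=1}^N \bigl(1 - \frac{t}{N+1}\bigr)
= mN/2$, and equality holds for the Type II flag
$H_t = \Span(v, \ldots, T^{t-1}v)$, $1 \leq t \leq N$. So the Type II
inequalities amount to $mN/2 \preceq q$.

A Type III flag has $H_t \subseteq \ker T^t$ for $1 \leq t \leq \gamma+1$, so one
exists only if $T$ is nilpotent. In that case $T$ is a single Jordan block, and
the unique Type III flag is $H_t = \ker T^t$, $1 \leq t \leq N$. It avoids $v$, so
$\Omega(\cH) = -mN/2$, and its inequality reads $q \preceq mN/2$. Both claims now
follow from Theorem \ref{thm_any_sheaf}.
\end{proof}

\begin{remark}
The threshold $2q > mN$ is missing from \cite[Corollary 1.8 and Lemma 5.1]{Wei},
which give stable points for $n = q = m = 1$ and every $N$. By Proposition
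\ref{prop_one}, such points exist only for $N = 1$. This does not affect the
main theorem of that paper.
\end{remark}

\end{document}
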